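\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{hipo}[teor]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\mB}{\mathcal B}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\G}{\Gamma}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\wit}{\widetilde}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\rmd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Critical rates of quadratic differential equations]
{Finiteness, realization and number of critical rates for quadratic
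differential equations with nonautonomous asymptotic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The possible sets of critical rates $c>0$ of $y'=-(y-\G(ct))^2+p(t)$ are
determined for $\G=(2/\pi)\arctan$ and for a class of analytic transitions
which also contains $\tanh$. If $p$ is bounded and uniformly continuous and
the limit equations have an attractor-repeller pair, then there are finitely
many critical rates. Conversely, any finite set, with any multiplicities, is
the set of critical rates for some trigonometric polynomial $p$. The decay
$\G'(s)=O(s^{-2})$ required for finiteness cannot be weakened. For the
arctangent, a fixed bound on $p$, and limit equations at distance at least
$\gamma$ from their saddle-node bifurcation, the maximal number of critical
rates lies between constant multiples of $\gamma^{-1}|\log\gamma|^{-1}$ and
$\gamma^{-1}|\log\gamma|^{-1/4}$. For rates comparable to $\gamma$, the exact
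order is obtained.
\end{abstract}
\maketitle

\section{Introduction}
A system which is stable for each frozen value of an external parameter may
still collapse if this parameter moves too quickly. This is rate-induced
tipping, in the terminology of Ashwin, Wieczorek, Vitolo and Cox \cite{awvc};
its formulation in terms of pullback attractors is due to Ashwin, Perryman and
Wieczorek \cite{aspw}. In the usual prototypes, a single threshold separates
safe rates from unsafe ones.

Longo, N\'u\~nez, Obaya and Rasmussen \cite{lnor} found a richer picture in
the presence of a persistent forcing. They consider
\begin{equation}\label{1.ecu}
 y'=-\big(y-\G(ct)\big)^2+p(t)
\end{equation}
for $\G=(2/\pi)\arctan$ and a bounded and uniformly continuous $p$ such that
$x'=-x^2+p(t)$ has an attractor-repeller pair. Their main result is a
trichotomy for each fixed $c>0$: the equation has an attractor-repeller pair
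({\sc Case A}, tracking), exactly one bounded solution ({\sc Case B}), or no
bounded solution ({\sc Case C}, tipping). The case is given by the sign of a
Lipschitz function $\lb_*(c)$, whose zeros we call {\em critical rates}.
Three of them are detected numerically in an example. The authors also ask
about other odd transitions $\G$, and suggest that the number of critical
rates depends on the convexity properties of the arctangent.

Longo, N\'u\~nez and Obaya \cite{lno} extend the trichotomy to general
transitions, prove the continuity of $\lb_*$ up to $c=\infty$, and show that
the critical value is unique if the parameter is the size of a nondecreasing
transition instead of its rate. In \cite{lno2} they treat concave equations
and give sufficient conditions for tracking and tipping. Tracking caused by an
increase of the rate is studied by Due\~nas, Longo and Obaya \cite{dlo}, and
Beekmann and Lux-Gottschalk \cite{belu} prove uniqueness of the critical rate
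for a different quadratic family with autonomous limits. For chaotic systems
there is evidence of infinitely many critical rates (Alkhayuon and Ashwin
\cite{alas}; Wang, Zheng and Altmann \cite{wza}). As far as we know, the
existing results on \eqref{1.ecu} do not exclude even an interval of critical
rates, and do not say which alternations of tracking and tipping occur.

In this paper we pass from the classification at a fixed rate to the
classification of the whole bifurcation diagram. For the equation of
\cite{lnor}, with no additional hypothesis, we prove the following:
\begin{itemize}[leftmargin=*]
\item There are finitely many critical rates, and each one is a zero of finite
order of $\lb_*$ (Theorem \ref{3.fin}).
\item There is no other restriction. Any finite set of rates, with any
multiplicities, is exactly the set of critical rates for some trigonometric
polynomial $p$ (Theorem \ref{3.real}).
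\item Both results hold for a class of analytic transitions with
$\G'(s)=O(s^{-2})$. The arctangent is a borderline case: finiteness fails if
this bound is relaxed by any factor tending to infinity, even for transitions
with the same convexity properties (Theorem \ref{3.inf}).
\item If $|p|\le M$ and $\lb_*(0)\le-\gamma$, then the maximal number of
critical rates comparable to $\gamma$ has the exact order
$\sqrt M/(\gamma\log(M/\gamma))$ (Theorem \ref{4.slow}). For fixed $M$, the
maximal total number is $\gamma^{-1}$ divided by a factor of order between
$|\log\gamma|^{1/4}$ and $|\log\gamma|$ (Theorem \ref{4.total}).
\end{itemize}

Section \ref{2.sec} identifies $-\lb_*(c)$ with the bottom of the spectrum of
a Schr\"odinger operator. Section \ref{3.sec} deals with the set of critical
rates and Section \ref{4.sec} with their number; each begins with its main
statements. The longer proof of Theorem \ref{4.total} is given in
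Appendix \ref{A.sec}.

The tools that we combine are classical: the relation between Riccati
equations and positive quadratic forms \cite{copp}, analytic perturbation
theory \cite{kato}, semiclassical expansions and the IMS localization formula
\cite{simon83}, commutation of first order factors \cite{deift},
one-dimensional homogenization \cite{blp}, the Birman--Schwinger operator and
its determinant \cite{simon}, and the formula of Jost and Pais \cite{jopa}.
Counting the zeros of such determinants by complex analysis is a known
technique for nonselfadjoint eigenvalue problems; see e.g.~\cite{dhk}.

\section{Some notions on Riccati equations and quadratic forms}\label{2.sec}
We write $\n{\cdot}$ for the supremum norm and $\n{\cdot}_2$ for the norm of
$L^2(\R)$. Integrals without limits are taken over $\R$. The letters $C$ and
$\kappa$ denote large and small positive constants, which may change from line
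to line.

A bounded solution is {\em hyperbolic\/} if its variational equation has an
exponential dichotomy on $\R$. By \cite[Theorem 3.6]{lnor}, each bounded and
uniformly continuous function $W$ determines a number $\lb^*(W)$ such that
$x'=-x^2+W(t)+\lb$ has: exactly two hyperbolic solutions, which are uniformly
separated, if $\lb>\lb^*(W)$; bounded but no hyperbolic solutions if
$\lb=\lb^*(W)$; and no bounded solutions if $\lb<\lb^*(W)$. The substitution
$x=y-\G(ct)$ takes \eqref{1.ecu} to
\[
 x'=-x^2+p(t)-q_c(t)\,,\qquad q_c(t):=c\,\G'(ct)\,,
\]
and we set $\lb_*(c):=\lb^*(p-q_c)$ for $c\ge0$.

\begin{hipo}\label{2.hipo}
The function $p$ is bounded and uniformly continuous, and $\lb_*(0)<0$; that
is, $x'=-x^2+p(t)$ has two hyperbolic solutions $\wit a>\wit r$.
\end{hipo}

Under this hypothesis, {\sc Cases A, B} and {\sc C} correspond to
$\lb_*(c)<0$, $\lb_*(c)=0$ and $\lb_*(c)>0$: see
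\cite[Proposition 4.15]{lnor} for the arctangent and \cite{lno} in general.

\begin{defi}\label{2.adm}
A smooth odd function $\G$ with $\G'>0$ is {\em admissible\/} if
$\G'|_{(0,\infty)}$ extends holomorphically to a sector
$S=\{z\ne0\,|\;|\arg z|<\vartheta\}$, where
\begin{equation}\label{2.decay}
 |\G'(z)|\le C/(1+|z|^2)\,.
\end{equation}
We write $\ell:=\G(\infty)$, $\phi(s):=s\,\G'(s)$ and
$\phi_0:=\max_{s>0}\phi(s)$. We say that $\G$ has a {\em simple peak\/} if
this maximum is attained at a single point $s_0$, and $\phi''(s_0)<0$.
\end{defi}

The functions $(2/\pi)\arctan$, $\tanh$ and $\operatorname{erf}$ are
admissible and have a simple peak. For admissible $\G$, Cauchy's estimates
give $|\G^{(k)}(s)|\le C_k(1+|s|)^{-k-1}$ for $k\ge1$. The map
$c\mapsto q_c=c\,\G'(c|\cdot|)$ is holomorphic from $S$ to $L^1\cap L^\infty$,
and for $c>0$
\begin{equation}\label{2.q}
 \int q_c=2\ell\,,\qquad
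 0<q_c(t)\le\min\Big(c\n{\G'},\frac{\phi_0}{|t|}\Big)\,,\qquad
 |q_c'(t)|\le\frac C{t^2}\,.
\end{equation}
In particular,
\begin{equation}\label{2.sob}
 \int q_c\,u^2\le2\ell\,\n u^2\le2\ell\,\n u_2\n{u'}_2
 \qquad\text{for $u\in H^1(\R)$}\,.
\end{equation}

For an operator $L=-h^2\partial_t^2+V$ with bounded $V$, let
$E_1(L)\le E_2(L)$ be the first two min-max values of its Rayleigh quotient on
$H^1(\R)$. We put
\[
 H_c:=-\partial_t^2+p-q_c\,,\qquad
 Q_c(u):=\int\big(|u'|^2+(p-q_c)|u|^2\big)\,,\qquad Q:=Q_0\,.
\]
Two elementary facts will be used repeatedly. First,
\begin{equation}\label{2.bound}
 \text{if $x'\le-x^2+m^2$ on $\R$, with $m\ge0$, then $|x|\le m$}\,,
\end{equation}
since otherwise $x$ blows up forward or backward in time. Second, if $x$ and
$x'$ are bounded, then
\begin{equation}\label{2.jacobi}
 \int\big(u'^2+(x'+x^2)\,u^2\big)=\int(u'-xu)^2\,.
\end{equation}
For $x=\varphi'/\varphi$ and $u=\varphi v$ we have $x'+x^2=\varphi''/\varphi$,
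and the right-hand side is $\int\varphi^2v'^2$.

The next statement is a form of Jacobi's criterion (see \cite{copp}).

\begin{prop}\label{2.spec}
For $W$ bounded and uniformly continuous, $\lb^*(W)=-E_1(-\partial_t^2+W)$.
In particular, $\lb_*(c)=-E_1(H_c)$.
\end{prop}
\begin{proof}
If $x'=-x^2+W+\lb$ has a bounded solution, then $E_1+\lb\ge0$ by
\eqref{2.jacobi}. Conversely, let $E_1+\lb>0$. Then no nontrivial solution of
$u''=(W+\lb)u$ has two zeros. If $u_n$ is one which vanishes at $-n$, then
$x_n=u_n'/u_n$ solves the Riccati equation on $(-n,\infty)$. These solutions
decrease with $n$, and $x_n\ge-\n{W+\lb}^{1/2}$ because they do not blow up
forward in time. Their limit is a global solution, bounded by \eqref{2.bound}.
\end{proof}

\begin{lema}\label{2.kato}
Let $\G$ be admissible, $I\subset(0,\infty)$ a compact interval and
$L=-h^2\partial_t^2+V$. Assume that $E_2(L-q_c)-E_1(L-q_c)\ge g$ on $I$, where
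$0<g\le1$. Then $E(c):=E_1(L-q_c)$ is a simple eigenvalue with a positive
eigenfunction $\psi_c$, it is analytic on $I$, and
\[
 E'(c)\int\psi_c^2=-\int(\partial_cq_c)\,\psi_c^2\,,\qquad
 |E^{(k)}(c)|\le C_k\,g^{-k}\quad(k\ge1)\,,
\]
where $C_k$ depends only on $k$, $I$ and $\G$.
\end{lema}
\begin{proof}
For complex $c'$ with $|c'-c|\le\kappa g$ we have $\n{q_{c'}-q_c}\le g/4$.
Hence the circle of center $E(c)$ and radius $g/2$ encloses exactly one point
of the spectrum of $L-q_{c'}$, which is a simple eigenvalue depending
holomorphically on $c'$ \cite[Chapter VII]{kato}. The first order perturbation
formula and Cauchy's estimates give the result.
\end{proof}

\section{The set of critical rates}\label{3.sec}
\subsection{Bifurcation diagrams: the main results}
\begin{teor}\label{3.fin}
Assume that $\G$ is admissible and that Hypothesis \ref{2.hipo} holds. Then
\eqref{1.ecu} has finitely many critical rates. The function $\lb_*$ is
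analytic near each of them, and has there a zero of finite order.
\end{teor}

We call this order the {\em multiplicity\/} of the critical rate.

\begin{teor}\label{3.real}
Assume that $\G$ is admissible and has a simple peak. Given $n\ge0$, numbers
$0<c_1<\dots<c_n$ and positive integers $m_1,\dots,m_n$, there is a periodic
trigonometric polynomial $p$ satisfying Hypothesis \ref{2.hipo} for which the
critical rates in $(0,\infty)$ are exactly $c_1,\dots,c_n$, with
multiplicities $m_1,\dots,m_n$.
\end{teor}

The dynamics changes across $c_j$ if and only if $m_j$ is odd. So the two
theorems give the complete list of diagrams: {\sc Case B} holds on an
arbitrary finite set, {\sc Case A} holds on the first complementary interval,
and either {\sc Case A} or {\sc Case C} can be prescribed on each of the
others.

The decay condition in Theorem \ref{3.fin} is optimal.

\begin{teor}\label{3.inf}
There is an analytic periodic function $p$ satisfying Hypothesis \ref{2.hipo}
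with the following property. For any $\omega\colon[0,\infty)\to[1,\infty)$
tending to infinity, there is a function $\G$ such that
\begin{itemize}
\item[\rm(i)] $\G$ is concave on $[0,\infty)$, $\G(\infty)=1$, and $\G$
satisfies the conditions of admissibility with \eqref{2.decay} replaced by
$|\G'(z)|\le C\,\omega(|z|)/(1+|z|^2)$;
\item[\rm(ii)] both {\sc Case A} and {\sc Case C} occur for arbitrarily large
rates, so that there are infinitely many critical rates.
\end{itemize}
\end{teor}

\subsection{Large rates: proofs of Theorems \ref{3.fin} and \ref{3.inf}}
Analyticity alone does not prevent the critical rates from accumulating at
infinity. This is the role of the next result.

\begin{prop}\label{3.mono}
Under the assumptions of Theorem \ref{3.fin}, $\lb_*$ is analytic near every
$c$ with $\lb_*(c)\ge0$. In addition, there is $c_\infty$ such that
$\lb_*'(c)>0$ whenever $c\ge c_\infty$ and $\lb_*(c)\ge0$.
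\end{prop}
\begin{proof}
Let $\lb_*(c)\ge0$. Since $q_c$ vanishes at infinity, the essential spectrum
of $H_c$ is that of $H_0$, which lies in $[-\lb_*(0),\infty)$. So $E_1(H_c)$
is an isolated simple eigenvalue, and Lemma \ref{2.kato} applies near $c$.

Let $\psi$ be the positive eigenfunction with $\psi(0)=1$, and put $g=\psi^2$,
$x=\psi'/\psi$ and $y=x+\G(ct)$. The constants below do not depend on $c$.
By \eqref{2.sob}, $\lb_*(c)\le\n p+\ell^2$. Since $x'=-x^2+p-q_c+\lb_*(c)$,
\eqref{2.bound} gives $|x|\le C$, and hence $|y|+|y'|\le C$. As $g\le C$ on
$[-1,1]$ and $q_c\le C/c$ outside this interval,
\[
 -\lb_*(0)\int g\le Q(\psi)\le\int q_c\,g\le C+\frac Cc\int g\,.
\]
Therefore $\int|g'|\le C\int g\le C$ for large $c$. Also, from
$g'=2(y-\G(ct))\,g$ and the oddness of $\G$,
\[
 g'(-t)-g'(t)=4\,\G(ct)+O(t)\qquad\text{for $0\le t\le1$}\,.
\]
Now $\partial_cq_c=\partial_t(t\,\G'(ct))$, so that an integration by parts
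yields
\[
\begin{split}
 c^2\lb_*'(c)\int g&=c^2\int_0^\infty t\,\G'(ct)\big(g'(-t)-g'(t)\big)\,\rmd t\\
 &\ge4\int_0^cs\,\G'(s)\,\G(s)\,\rmd s-\frac Cc\int_0^cs^2\G'(s)\,\rmd s
 -C\sup_{s\ge c}s^2\G'(s)\,.
\end{split}
\]
If $\int_0^\infty s\,\G'(s)\,\rmd s=\infty$, as for the arctangent, the first
term tends to infinity and the other two are bounded. Otherwise $s^2\G'(s)$ is
an integrable and Lipschitz function of $\log s$, so it tends to $0$. Then the
last two terms tend to $0$, while the first has a positive limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3.fin}]
By Proposition \ref{2.spec}, $\lb_*$ is continuous on $[0,\infty)$, and so its
zeros stay away from $0$. By Proposition \ref{3.mono}, at most one of them
lies in $[c_\infty,\infty)$. The set of accumulation points of the zeros is
closed, and it is open because $\lb_*$ is analytic near each zero. Since it is
not $(0,\infty)$, it is empty. All the assertions follow.
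\end{proof}

\begin{proof}[Proof of Theorem \ref{3.inf}]
For $\eta\in(0,1)$, define
\[
 w:=\eta+(2-\eta)\cos^2t\,,\qquad m:=-\frac{w'}{2w}\,,\qquad
 p:=m'+m^2+\frac{w^2}4\,.
\]
By \eqref{2.jacobi}, $Q(u)\ge\int w^2u^2/4$, so Hypothesis \ref{2.hipo} holds.
The functions $m\pm w/2$ solve $x'=-x^2+p$. They are the logarithmic
derivatives, for $t<0$ and $t>0$ respectively, of
$\psi(t):=w(t)^{-1/2}\exp(-\frac12|\int_0^tw|)$. Integrating by parts on each
half-line and using $w(0)=2$, we get
\begin{equation}\label{3.delta}
 Q(u)=2\,u(0)^2+\int(u'-u\,\psi'/\psi)^2\,.
\end{equation}
In particular $Q(\psi)=2\psi(0)^2=1$. Since $\psi^2\ge e^{-2|t|}/w$, we can
fix $\eta$ so small that $b:=\int\psi^2\sech^2-1>0$.

Let $\G$ be a finite convex combination of functions $\tanh(\cdot/R)$. It is
admissible, and we claim that $\lb_*(c)<0$ for large $c$. Indeed,
$|u^2(t)-u^2(0)|\le2|t|^{1/2}\n u_{H^1}^2$ and \eqref{3.delta} give
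$Q_c(u)\ge-Cc^{-1/2}\n u^2_{H^1}$. If $\lb_*(c)\ge0$, we apply this to the
eigenfunction, whose logarithmic derivative is uniformly bounded, and find
$\lb_*(c)\le Cc^{-1/2}$. On the other hand, if $\lb_*$ were nonnegative at a
point of $[c_\infty,\infty)$, it would be strictly increasing from that point
on. This proves the claim.

Now put $\G_0:=\tanh$ and
\[
 \G_k:=(1-\alpha_k)\,\G_{k-1}+\alpha_k\tanh(\cdot/R_k)\,,\qquad
 \alpha_k:=\omega_k/R_k\,,
\]
with $\omega_k$ and $R_k$ chosen as follows. Since $\psi^2$ is Lipschitz,
there is $A_k>0$ such that
$\int c\,\G_{k-1}'(ct)\,\psi^2(t)\,\rmd t\ge1-A_k/c$ for all $c>0$. Fix
$\omega_k>A_k/b$. For any $R_k>\omega_k$, the transition $\G_k$ and the rate
$c=R_k$ give
\[
 Q_c(\psi)\le(A_k-\omega_kb)/R_k<0\,,
\]
which means {\sc Case C}. By the claim, $\G_k$ is in {\sc Case A} at some rate
$R_k'>R_k$.

We take $R_k\ge k$ so large that three conditions hold. First,
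$\alpha_k\le2^{-k}$. Second,
\begin{equation}\label{3.omega}
 \omega_k\,\frac{1+s^2}{R_k^2+s^2}\le2^{-k}\omega(s)\qquad\text{for all $s\ge0$}\,,
\end{equation}
which is possible because $\omega\ge1$ tends to infinity. Third, for
$1\le j<k$ and $c\in\{R_j,R_j'\}$, the number $c\,\alpha_k$ is less than
$2^{-k}$ times the value of $|\lb_*(c)|$ for $\G_j$.

Since $\n{\G_k'-\G_{k-1}'}\le\alpha_k$, the $k$-th step changes $\lb_*(c)$ by
at most $c\,\alpha_k$. So $\G:=\lim\G_k$ is in {\sc Case C} at every $R_j$ and
in {\sc Case A} at every $R_j'$. It is a convex combination of $\tanh$ and of
the functions $\tanh(\cdot/R_k)$, the latter with weights at most $\alpha_k$.
As $|\sech^2z|\le C/(1+|z|^2)$ for $|\arg z|<\pi/4$, (i) follows from
\eqref{3.omega}.
\end{proof}

\subsection{Prescribed critical rates: proof of Theorem \ref{3.real}}
If $n=0$, then $p\equiv\ell^2+1$ works, by \eqref{2.sob}. Let $n\ge1$, and put
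\[
 N:=\sum_jm_j\,,\qquad F(c):=-\prod_j(c_j-c)^{m_j}\,,\qquad
 I=[c_-,c_+]:=[c_1/2,\,4c_n]\,.
\]
Let $P$ be the Hermite interpolation operator from $C^N(I)$ to the polynomials
of degree less than $N$, with nodes $c_j$ and multiplicities $m_j$. In this
space of polynomials we fix a closed ball $\mB$ centered at $0$ such that
$|\xi|\le|F|/2$ on $[0,c_-]\cup[c_+/2,\infty)$ for all $\xi\in\mB$. We also
fix $\ep\in(0,1/2]$ such that $P$ maps the closed ball of radius $\ep$ of
$C^N(I)$ into $\mB$. Finally, $f_\xi:=\delta\,(F+\xi)$, where $\delta>0$ will
be chosen in {\sc Step 1}.

We work with families $L_\xi=-h^2\partial_t^2+V_\xi$, $\xi\in\mB$, whose
potentials depend continuously on $\xi$ in the supremum norm. We write
\[
 E_i(c,\xi):=E_i(L_\xi-q_c)\,,\qquad
 \widehat E_2(c,\xi):=\min\big(E_2(c,\xi),E_1(0,\xi)\big)\,.
\]
The family is {\em adapted\/} if there is $\eta>0$ such that
\begin{itemize}
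\item[(a)] $\widehat E_2\ge E_1+\eta$ on $I\times\mB$;
\item[(b)] $\sup_{\xi\in\mB}\n{E_1(\cdot,\xi)+f_\xi}_{C^N(I)}<\delta\ep$;
\item[(c)] $E_1\ge\eta$ on $[0,c_-]\times\mB$, and $(-1)^NE_1\ge\eta$ on
$[c_+,\infty)\times\mB$.
\end{itemize}
This property is stable: it persists if, uniformly on $[0,\infty)\times\mB$,
$E_1$ changes little and $\widehat E_2$ decreases little. This is clear for
(a) and (c). For (b) it follows from (a), Lemma \ref{2.kato} and the
interpolation inequality
\begin{equation}\label{3.interp}
 \n u_{C^N(I)}\le C\,\n u_{C^0(I)}^{1/(N+1)}\,\n u_{C^{N+1}(I)}^{N/(N+1)}\,.
\end{equation}
We will construct an adapted family with small $h$, then one with $h=1$, and
then one with $h=1$ and trigonometric polynomial potentials. A fixed point
argument will select $\xi$. All the estimates are uniform in $\xi$.

\smallskip
{\sc Step 1}. We construct potentials $V_\xi$ such that
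$\max_t(q_c-V_\xi)=f_\xi(c)$ for $c\in I$, by means of a transform of Legendre
type.

Let $\Lambda:=c_+\n{\G'}+2$ and $t_+:=4s_0/c_-$, so that
$\phi_0/t_+\le\Lambda-2$. Choose $t_-\in(0,s_0/(8c_+))$ with
$\phi_0/t_->\Lambda+1$. For $t\in J:=[t_-/2,2t_+]$, define
\[
 U_\xi(t):=\frac1t\,\max_{s\in[s_0/2,\,2s_0]}\big(\phi(s)-t\,f_\xi(s/t)\big)\,.
\]
For small $\delta$, the maximum is nondegenerate and is attained at a single
point $s_\xi(t)$, which is smooth in $(t,\xi)$. As $\delta\to0$, we have
$s_\xi\to s_0$ in $C^1(J)$ and $U_\xi\to\phi_0/t$ uniformly. Hence
$c_\xi(t):=s_\xi(t)/t$ has negative derivative, and each $c\in I$ equals
$c_\xi(\tau)$ for a unique $\tau=\tau(c,\xi)$, which lies in $(4t_-,t_+)$.
Since $q_c(t)=\phi(ct)/t$, for $t\in J$ and $c\ge0$ we have
\begin{equation}\label{3.U}
\begin{aligned}
 U_\xi(t)-q_c(t)+f_\xi(c)&\ge\kappa\,(c-c_\xi(t))^2&&\text{if $ct\in[s_0/2,2s_0]$}\,,\\
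 U_\xi(t)-q_c(t)&\ge\kappa&&\text{otherwise}\,,
\end{aligned}
\end{equation}
with $\kappa$ independent of small $\delta$, and with equality in the first
line if $c=c_\xi(t)$.

Let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ on $[t_-,t_+]$ and
supported in the interior of $J$. We set $V_\xi:=\chi U_\xi+(1-\chi)\Lambda$.
For small $\delta$ we have $\Lambda\le V_\xi\le U_\xi$ on $[t_-/2,t_-]$ and
$V_\xi\ge U_\xi$ on $[t_-,2t_+]$. Using \eqref{3.U}, \eqref{2.q} and the sign
of $f_\xi$ outside $(c_-,c_+/2)$, we can fix $\delta$, and then $\eta_0>0$, so
that:
\begin{itemize}
\item[(V1)] $\inf V_\xi\ge\eta_0+\max_I|f_\xi|$.
\item[(V2)] For $c\in I$, the function $W:=V_\xi-q_c+f_\xi(c)$ vanishes at
$\tau$, and $W(t)\ge\eta_0\min(1,(t-\tau)^2)$ on $\R$.
\item[(V3)] For $c\le c_-$, $V_\xi-q_c\ge\eta_0$ on $\R$.
\item[(V4)] If $N$ is even and $c\ge c_+$, then $V_\xi-q_c\ge\eta_0$ outside
$J_1:=[-2t_+,t_-]$.
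\item[(V5)] If $N$ is odd and $c\ge c_+$, then $V_\xi-q_c\le-\eta_0$ at
$t=s_0/c$.
\end{itemize}
To check (V5), note that $q_c(t)=\phi_0/t$ at this point. If $t<t_-/2$, then
$V_\xi(t)=\Lambda<\phi_0/t-1$. Otherwise,
$V_\xi(t)\le U_\xi(t)\le\phi_0/t-\inf_{[c_+/2,\infty)}f_\xi$.

\smallskip
{\sc Step 2}. Let $\chi_1\ge0$ be smooth, equal to $1$ on $J_1$ and compactly
supported in $(-\infty,2t_-)$. Put $B_h:=h^{-3}$ if $N$ is even and $B_h:=0$
if $N$ is odd. We prove that $L_\xi:=-h^2\partial_t^2+V_\xi+B_h\chi_1$ is
adapted for small $h$.

We begin with (c). For $c\le c_-$ it follows from (V3). For $N$ even and
$c\ge c_+$ it follows from (V4) and
\[
 \int_{J_1}q_c\,u^2\le2\ell\max_{J_1}u^2
 \le h^2\int_{J_1}u'^2+Ch^{-2}\int_{J_1}u^2\,.
\]
Let $N$ be odd. Fix a test function with $u(0)=1$ and $\int V_\xi u^2\le\ell$.
Since $\int q_cu^2\to2\ell$ as $c\to\infty$, it proves (c) for small $h$ and
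all $c$ larger than some $c^*$ independent of $h$. For $c\in[c_+,c^*]$, (V5)
gives $V_\xi-q_c\le-\eta_0/2$ on an interval of fixed length, and so
$E_1\le-\eta_0/2+Ch^2$.

Now let $c\in I$ and $k:=(N+1)^2$. By (V2), $z_0:=-\sgn(t-\tau)\sqrt W$ is
smooth in $(t,c,\xi)$, satisfies $z_0'(\tau)<0$, and is bounded away from $0$
outside each neighborhood of $\tau$. For $1\le j<k$, define $z_j$ by
\[
 2z_0z_j=e_j-z_{j-1}'-\sum_{i=1}^{j-1}z_iz_{j-i}\,,
\]
where the number $e_j=e_j(c,\xi)$ makes the right-hand side vanish at $\tau$.
All the $z_j$ and $e_j$ are smooth, and bounded together with their
derivatives. Put
\[
 z:=\sum_{j=0}^{k-1}h^jz_j\,,\qquad e:=f_\xi(c)+\sum_{j=1}^{k-1}h^je_j\,,
 \qquad A:=h\,\partial_t-z\,.
\]
Then $hz'+z^2=V_\xi-q_c+e+O(h^k)$ uniformly on $\R$, that is,
\[
 L_\xi-q_c+e=A^*A+B_h\chi_1+O(h^k)\,.
\]
The operator $AA^*=-h^2\partial_t^2+z^2-hz'$ has the same nonzero spectrum as
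$A^*A$, and
\[
 z^2-hz'\ge z_0^2/2-hz_0'-Ch^2\ge\kappa h\,.
\]
The kernel of $A^*A$ is spanned by $u_h=\exp(h^{-1}\int_\tau^tz)\in L^2(\R)$.
Moreover, $\n{u_h}_2^2\ge\kappa\sqrt h$, while $u_h\le Ce^{-\kappa/h}$ on the
support of $\chi_1$. The min-max principle therefore gives
\[
 E_1=-e+O(h^k)\qquad\text{and}\qquad E_2\ge E_1+\kappa h\,.
\]
Together with (V1), this proves (a). By Lemma \ref{2.kato},
$\n{E_1+e}_{C^{N+1}(I)}\le Ch^{-N-1}$, so \eqref{3.interp} yields
$\n{E_1+e}_{C^N(I)}\le Ch$. Since $\n{e-f_\xi}_{C^N(I)}\le Ch$, (b) follows.

\smallskip
{\sc Step 3}. We fix such an $h<1$, write $\wit V_\xi:=V_\xi+B_h\chi_1$, and
obtain an adapted family with leading coefficient $1$ by homogenization.

For $\nu\in\N$, define
\[
 \rho(t):=1+\sqrt{1-h^4}\,\sin\nu t\,,\qquad
 \sigma(t):=h^2\int_0^t\frac{\rmd s}{\rho(s)}\,,\qquad
 p_\xi:=\wit V_\xi+\frac{(\sqrt\rho)''}{\sqrt\rho}\,.
\]
The mean value of $1/\rho$ is $h^{-2}$. So $|\sigma(t)-t|\le C/\nu$, and
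$\sigma'$ lies between two positive constants. For $v\in H^1(\R)$, let
$\bar v:=v\circ\sigma$ and $u:=\sqrt\rho\,\bar v$. The map $v\mapsto u$ is a
linear bijection of $H^1(\R)$, and \eqref{2.jacobi} gives
\begin{equation}\label{3.quot}
 \frac{\int(u'^2+(p_\xi-q_c)\,u^2)}{\int u^2}
 =\frac{h^2\int v'^2+\int\rho\,(\wit V_\xi-q_c)\,\bar v^2}{\int\rho\,\bar v^2}\,.
\end{equation}
We claim that, as $\nu\to\infty$ and uniformly in $c\ge0$,
\begin{equation}\label{3.hom}
 \int g\,(\rho\,\bar v^2-v^2)=o(1)\,\n v^2_{H^1}
 \qquad\text{for $g\in\{1,\wit V_\xi,q_c\}$}\,.
\end{equation}
Since $\n{\bar v-v}_2+\n{\bar v-v}\le C\nu^{-1/2}\n{v'}_2$ and
$\n{\bar v}_{H^1}\le C\n v_{H^1}$, it suffices to estimate
$\int g\,\bar v^2\sin\nu t$. For the first two functions $g$, an integration
by parts gives the factor $C/\nu$. For $g=q_c$, by \eqref{2.q}, it gives the
factor $C_r/\nu$ on $\{|t|\ge r\}$, for any $r>0$. As $q_c$ is even, the
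remaining integral is
\[
 \int_0^rq_c(t)\big(\bar v^2(t)-\bar v^2(-t)\big)\sin\nu t\,\rmd t
 =O(\sqrt r\,)\,\n v^2_{H^1}\,.
\]
This proves \eqref{3.hom}.

We compare \eqref{3.quot} with the Rayleigh quotient of $L_\xi-q_c$ at $v$. By
\eqref{2.sob} and \eqref{3.hom}, both numerators are at least
$(h^2/2)\n{v'}_2^2-C\n v_2^2$ for large $\nu$, and both denominators are
comparable to $\n v_2^2$. So, whenever one of the quotients is below a given
constant, $\n v_{H^1}\le C\n v_2$ and the quotients differ by $o(1)$. Their
first two min-max values, which are uniformly bounded above, thus differ by
$o(1)$ uniformly in $c$. Hence $-\partial_t^2+p_\xi$ is adapted for a large
$\nu$, which we fix.

\smallskip
{\sc Step 4}. We replace the potentials by trigonometric polynomials.

We have $p_\xi=p_\infty+v_\xi$, where $p_\infty$ is $2\pi$-periodic and the
$v_\xi$ are supported in a common compact set. For large $T\in2\pi\N$, let
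$p_\xi^T:=p_\infty+\sum_{j\in\Z}v_\xi(\cdot-jT)$. We write $Q_c,E_i$ for the
forms and values associated with $p_\xi$, and $Q_c^T,E_i^T$ for those
associated with $p_\xi^T$.

Take a smooth $\zeta$ supported in $(-2/3,2/3)$ with $\sum_j\zeta^2(t-j)=1$,
and put $\zeta_j(t):=\zeta(t/T-j)$. Both forms satisfy the localization
formula
\[
 Q_c(u)=\sum_jQ_c(\zeta_ju)-\sum_j\n{\zeta_j'u}_2^2\,,
\]
whose last term is $O(T^{-2})\n u_2^2$. On the support of $\zeta_j$ we have
$p_\xi^T=p_\xi(\cdot-jT)$. If $j\ne0$, we also have $p_\xi=p_\infty$ and
$q_c\le3\phi_0/T$ there. Hence
\[
 Q_c^T(u)\ge Q_c(\zeta_0u)+E_1(0,\xi)\sum_{j\ne0}\n{\zeta_ju}_2^2
 -\frac CT\,\n u_2^2\,.
\]
Any $i$-dimensional space contains some $u\ne0$ with
$Q_c(\zeta_0u)\ge E_i\,\n{\zeta_0u}_2^2$. Since $E_1(c,\xi)\le E_1(0,\xi)$, we
get $E_1^T\ge E_1-C/T$ and $\widehat E_2^T\ge\widehat E_2-C/T$.

In the same way, the formula for $Q_c$ gives
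$E_1\ge\min(E_1^T,E_\infty)-C/T$, where
$E_\infty:=E_1(-\partial_t^2+p_\infty)$. And $E_1^T\le E_\infty+o(1)$, because
$p_\xi^T=p_\infty$ on intervals whose length tends to infinity. So
$E_1^T\to E_1$ uniformly, and $-\partial_t^2+p_\xi^T$ is adapted for large
$T$. It remains adapted if the $p_\xi^T$ are replaced by their Fej\'er means
of a large common order, since these means converge uniformly on compact sets
of continuous $T$-periodic functions.

\smallskip
{\sc Step 5}. We choose $\xi$. Let $\lb_\xi=-E_1(\cdot,\xi)$ be the function
$\lb_*$ associated with the trigonometric polynomial just obtained, and let
$R_\xi:=\lb_\xi/\delta-F-\xi$. By (b), $\n{R_\xi}_{C^N(I)}\le\ep$. The map
$\xi\mapsto R_\xi$ is continuous into $C^0(I)$ and bounded in $C^{N+1}(I)$,
hence continuous into $C^N(I)$. Brouwer's theorem provides $\xi\in\mB$ with
$\xi=-PR_\xi$. For this $\xi$, the remainder formula of Hermite interpolation
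gives
\[
 |\lb_\xi/\delta-F|=|R_\xi-PR_\xi|\le\frac{\ep}{N!}\,|F|\le\frac{|F|}2
 \qquad\text{on $I$}\,.
\]
So $\lb_\xi$ and $F$ have the same zeros in $I$, with the same orders. By (c),
$\lb_\xi$ has no other zeros and $\lb_\xi(0)<0$. The proof is complete.\qed

\section{The number of critical rates}\label{4.sec}
\subsection{Counting critical rates: the main results}
By Theorem \ref{3.real}, any bound on the number of critical rates must depend
on $p$. We use the size of $p$ and the distance from the limit equations to
their saddle-node bifurcation. For $0<\gamma\le1\le M$ and
$\bar c\in(0,\infty]$, let $\mN(M,\gamma,\bar c)$ be the supremum of the
number of critical rates in $(0,\bar c)$, counted with multiplicity, over the
uniformly continuous functions $p$ with
\begin{equation}\label{4.class}
 \n p\le M\qquad\text{and}\qquad\lb_*(0)\le-\gamma\,.
\end{equation}
By \eqref{2.q}, every critical rate is at least $\gamma/\n{\G'}$.

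\begin{teor}\label{4.slow}
Assume that $\G$ is admissible and has a simple peak, and let $b>8/\G'(s_0)$.
There is $C=C(\G,b)$ such that, if $M/\gamma\ge C$, then
\[
 \frac XC\le\mN(M,\gamma,b\gamma)\le CX\,,\qquad\text{where}\quad
 X:=\frac{\sqrt M}{\gamma\,\log(M/\gamma)}\,.
\]
The lower bound holds even if only the changes between {\sc Cases A} and
{\sc C} are counted.
\end{teor}

\begin{teor}\label{4.total}
Let $\G=(2/\pi)\arctan$ and $M\ge1$. There is $C=C(M)$ such that, for
$\gamma\le1/C$,
\[
 \frac1{C\,\gamma\,|\log\gamma|}\le\mN(M,\gamma,\infty)\le
 \frac C{\gamma\,|\log\gamma|^{1/4}}\,.
\]
\end{teor}

The lower bound in Theorem \ref{4.total} is contained in Theorem \ref{4.slow},
and the upper bound is proved in Appendix \ref{A.sec}.

\subsection{The lower bound in Theorem \ref{4.slow}}
Put
\[
 R:=\frac{\phi_0}{8\gamma}\,,\qquad A:=2\log\frac M\gamma\,,\qquad
 d:=\frac{4\pi A}{\sqrt M}\,.
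\]
Then $R/d$ is a constant multiple of $X$, and is large if $M/\gamma$ is large.
Let
\[
 V(t):=\max\Big(\frac{\phi_0}{4R},\,
 \min\Big(\frac{\phi_0}{|t|},\frac{2s_0\n{\G'}}R\Big)\Big)\,,
\]
which equals $\phi_0/|t|$ for $R/2\le|t|\le4R$. There is
$\kappa_0\in(0,\phi_0]$ such that, for $\tau\in[R,2R]$ and $c=s_0/\tau$,
\begin{equation}\label{4.V}
 \frac{\kappa_0}{R^3}\min\big(R^2,(|t|-\tau)^2\big)\le V(t)-q_c(t)\le
 \frac C{R^3}\,(|t|-\tau)^2\,.
\end{equation}
Indeed, scaling reduces this to $R=1$, where it follows from \eqref{2.q}, the
simple peak and compactness. All these rates $c$ lie in $(0,b\gamma)$. Now let
\[
 \eta:=\frac{\kappa_0d^2}{32R^3}\,,\qquad
 \varphi(t):=e^{-2A\sin^2(\pi t/d)}\,,\qquad
 p:=V-\eta\cos\frac{2\pi t}d+\frac{\varphi''}\varphi\,.
\]
We have $|\varphi''/\varphi|\le(2\pi/d)^2(A^2+A)\le M/2$, as well as
$\eta\le\gamma$ and $2\gamma\le V\le C\gamma$. By \eqref{2.jacobi},
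\[
 Q_c(\varphi v)=\int\varphi^2\big(v'^2+W_c\,v^2\big)\,,\qquad
 W_c:=V-q_c-\eta\cos\frac{2\pi t}d\,.
\]
In particular, $p$ satisfies \eqref{4.class}.

Suppose that $\tau\in d\,(\Z+1/2)$. Where $||t|-\tau|\ge d/4$, \eqref{4.V}
gives $W_c\ge\eta$. Elsewhere $W_c$ is the sum of two nonnegative terms with
no common zero. Thus $\inf W_c>0$, and {\sc Case A} holds.

Suppose that $\tau\in d\,\Z$. Let $v$ be the trapezoidal function which equals
$1$ for $|t-\tau|\le d/4$ and vanishes for $|t-\tau|\ge d/2$. On its support,
$W_c\le-\eta+C(t-\tau)^2/R^3$, and $-\log\varphi$ is comparable to
$A(t-\tau)^2/d^2$. Also, $\varphi^2\le e^{-2A}$ where $v'\ne0$. Therefore
\[
 Q_c(\varphi v)\le\frac{Ce^{-2A}}d-\frac{\kappa\,d^3}{R^3A^{1/2}}
 +\frac{C\,d^3}{R^3A^{3/2}}\,.
\]
Since $e^{-2A}R^3d^{-4}\le C\gamma M^{-2}A^{-4}\le CA^{-4}$, this is negative
for large $A$, and {\sc Case C} holds. So the two cases alternate at least
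$2R/d-2$ times as $\tau$ runs over $[R,2R]$.\qed

\subsection{The upper bound in Theorem \ref{4.slow}}\label{4.sub}
Assume \eqref{4.class}, and let $w:=\wit a-\wit r$, so that $\inf w>0$. Then
$w'=-(\wit a+\wit r)\,w$, and $|w'|\le2\sqrt M\,w$ by \eqref{2.bound}. The
functions $u_\pm:=w^{-1/2}\exp(\mp\frac12\int_0^tw)$ have logarithmic
derivatives $\wit r$ and $\wit a$, so they solve $u''=pu$, and they decay at
$\pm\infty$. Hence $H_0^{-1}$ has the kernel
\begin{equation}\label{4.green}
 G(t,s)=\big(w(t)\,w(s)\big)^{-1/2}\exp\Big(-\frac12\,\Big|\int_s^tw\,\Big|\Big)\,.
\end{equation}

\begin{lema}\label{4.mean}
Let $J$ be an interval of length $|J|$ such that $\int_J|u|^2\le Y\,Q(u)$ for
all $u\in H^1(\R)$. Then
$\int_J1/w\le\max\big(2Y,\,|J|^2e^{2\sqrt M|J|}\big)$.
\end{lema}
\begin{proof}
If $\int_Jw>1$, then $w>1/|J|$ at some point of $J$, and so
$1/w\le|J|\,e^{2\sqrt M|J|}$ on $J$. Otherwise, let $m:=\int_J1/w$,
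$f:=w^{-1/2}1_J$ and $u:=H_0^{-1}f$. Then
$Q(u)^2=(\int fu)^2\le m\,Y\,Q(u)$, whereas $Q(u)\ge e^{-1/2}m^2$ by
\eqref{4.green}. Hence $m\le2Y$.
\end{proof}

We give $H^1(\R,\mathbb C)$ the scalar product associated with $Q$, whose
reproducing kernel is $G$. For $c\in S$, let $K_c$ be the operator on this
space defined by the form $\int q_c\,u\,\bar v$. It is an integral of
operators of rank one, so that its trace norm satisfies
\begin{equation}\label{4.trace}
 \n{K_c}_{\rm tr}\le\int|q_c(t)|\,G(t,t)\,\rmd t=\int|q_c|/w\,.
\end{equation}
We recall from \cite[Chapter 3]{simon} that $D(c):=\det(1-K_c)$ is
holomorphic, that it is the product of the numbers $1-\nu$ over the
eigenvalues $\nu$ of $K_c$, and that $\log|D(c)|\le\n{K_c}_{\rm tr}$. The
product formula gives
\begin{equation}\label{4.half}
 \det(1-K)\ge e^{-2\tr K}\qquad\text{if $0\le K\le1/2$}\,.
\end{equation}

For $c>0$, let $\mu(c)$ be the largest eigenvalue of $K_c$. Then
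$1-\mu(c)=\inf Q_c(u)/Q(u)$. Since $-\lb_*(c)=\inf Q_c(u)/\n u_2^2$ and
$Q(u)\ge\gamma\n u_2^2$, we get $|1-\mu(c)|\le|\lb_*(c)|/\gamma$.
Consequently, a critical rate of multiplicity $m$ is a zero of order at least
$m$ of both $1-\mu$ and $D$.

By Lemma \ref{4.mean}, $\int_J1/w\le2/\gamma$ for every interval $J$ of length
$\log(M/\gamma)/(4\sqrt M)$, and this length is at most $1/\gamma$. Let
$b_0:=1/(2\n{\G'})$, and let $\Omega$ be a bounded simply connected open
neighborhood of $[b_0,b]$ with closure in $S$. For $c\in\gamma\Omega$ we have
$|q_c(t)|\le C\gamma/(1+\gamma^2t^2)$, and this majorant varies by a bounded
factor on each $J$. So \eqref{4.trace} yields
\[
 \log|D(c)|\le\n{K_c}_{\rm tr}\le CX\qquad\text{for $c\in\gamma\Omega$}\,.
\]
At $c=b_0\gamma$ we have $q_c\le\gamma/2$, and so $\log D(b_0\gamma)\ge-CX$ by
\eqref{4.half}. We map $\Omega$ conformally onto the unit disk, sending $b_0$
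to $0$. Jensen's formula then shows that $D$ has at most $CX$ zeros in
$[b_0\gamma,b\gamma]$.\qed

\section*{Conclusions and outlook}
For the equation of \cite{lnor}, the possible bifurcation diagrams in the rate
are exactly the finite ones which begin with tracking, and periodic forcing
produces all of them. Their finiteness comes from the analyticity and the tail
of the transition; convexity is neither needed nor sufficient. Some questions
are left open.
\begin{itemize}[leftmargin=*]
\item Theorem \ref{4.total} determines the power of $\gamma$ and shows that a
logarithmic saving is present, but it does not determine the power of the
logarithm. By Theorem \ref{4.slow}, a count of larger order than the lower
bound could only come from rates with $c/\gamma$ unbounded.
\item We do not know whether the simple peak can be omitted in Theorem
\ref{3.real}.
\item Our proofs use the linearization of the Riccati equation. They do not
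cover the general concave equations of \cite{lno2}.
\end{itemize}

\appendix
\section{Proof of Theorem \ref{4.total}}\label{A.sec}
Assume \eqref{4.class}. Let $T:=1/\gamma$ be large and $\mL:=\log T$. The
constants depend only on $M$. We use the variable $z=1/c$, in which $q_c$ is
twice the Poisson kernel:
\[
 P_z(t):=\frac{2z}{\pi(z^2+t^2)}
 =\frac1\pi\Big(\frac1{z+it}+\frac1{z-it}\Big)\,,\qquad\operatorname{Re}z>0\,.
\]
We write $K(z)$, $D(z)$ and $\mu(z)$ for the objects of Subsection \ref{4.sub}
at $c=1/z$, and call $z$ {\em critical\/} if $1/z$ is a critical rate. Since
$P_z\le2/(\pi z)$ for $z>0$, all the critical values lie in $(0,T]$, and
$\mu(2T)\le1/2$.

\smallskip
{\sc Step 1}. We find $z_0\in(0,1]$ and $\delta_0\in(0,1/2]$, depending only
on $M$, such that $(0,z_0]$ contains at most two critical values (with
multiplicity), and $|\mu-1|>\delta_0$ at some point of $[z_0/2,z_0]$.

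For $z>0$, the eigenvectors of $K(z)$ for $\mu=\mu(z)$ are the solutions in
$H^1$ of $\psi''=(p-P_z/\mu)\,\psi$. So $\mu$ is simple, and analytic in $z$.
We take $\psi>0$ with $Q(\psi)=1$. By \eqref{2.bound},
$|\psi'|\le\sqrt M\,\psi$, and hence $(\psi^2)''\le(4M-2P_z/\mu)\,\psi^2$.

The function $F(\zeta):=\int P_\zeta\,\psi^2$ satisfies $F\le\mu$ on
$(0,\infty)$, with equality at $z$. So $\mu'=F'$ and $\mu''\ge F''$ at $z$.
The identities $z\,\partial_zP_z=P_z-\pi zP_z^2$ and
$\partial_z^2P_z=-\partial_t^2P_z$ give
\[
 z\mu'=\mu-\pi z\int P_z^2\,\psi^2\,,\qquad
 \mu''\ge\frac2\mu\int P_z^2\,\psi^2-4M\mu\,,
\]
and therefore
\begin{equation}\label{A.ode}
 \Big(\mu'+\frac2\pi\log\mu\Big)'\ge\frac2{\pi z}-4M\mu\,.
\end{equation}

Let $\beta\le1$ be critical and $z<\beta$. Then $P_z\le P_\beta$ outside
$[-1,1]$, $\int_{-1}^1P_\beta\ge1$, and $\psi^2$ varies by a bounded factor on
$[-1,1]$. Hence $\mu(z)=F(z)\le C_0F(\beta)\le C_0$, where we can assume that
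$C_0\ge2$. Choose $z_0$ so that the right-hand side of \eqref{A.ode} is at
least $1$ for $z\le z_0$ and $\mu\le C_0$. If $\beta\le z_0$ is critical, then
every stationary point of $\mu$ in $(0,\beta]$ is a nondegenerate minimum. So
$\mu-1$ has at most two zeros there.

Finally, suppose that $|\mu-1|\le\delta_0$ on $[z_0/2,z_0]$. Then
$|\mu'|\le12\delta_0/z_0$ at some point of the first third and at some point
of the last third of this interval. Integrating \eqref{A.ode} between them
gives $z_0/6\le C\delta_0$, which is false for small $\delta_0$.

\smallskip
{\sc Step 2}. We fix a critical $\beta\in[z_0,T]$ and obtain upper bounds for
$D$.

Put $\theta:=\sqrt{T/\beta}\ge1$ and $B:=\theta\log\mL$. Let $A$ be a constant
with $e^{-Az_0/2}\le\delta_0$, to be fixed in {\sc Step 3}; until then, no
constant depends on it. Let $\alpha$ be the largest $z\le\beta$ with
$|\mu(z)-1|\ge e^{-ABz}$. By {\sc Step 1},
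\begin{equation}\label{A.alpha}
 z_0/2\le\alpha<\beta\,,\qquad|\mu(\alpha)-1|=e^{-AB\alpha}\,,\qquad
 |\mu-1|\le1/2\;\text{ on $[\alpha,\beta]$}\,.
\end{equation}
It follows that
\begin{equation}\label{A.Y}
 \int_{-r}^r|u|^2\le C\,Y(r)\,Q(u)\quad\text{for $r\ge\alpha$}\,,
 \qquad Y(r):=\min(T,\theta r)\,.
\end{equation}
Indeed, $\n u_2^2\le T\,Q(u)$. If $r\le\beta$, we use $P_r\ge1/(\pi r)$ on
$[-r,r]$. If $r>\beta$, we use $P_\beta\ge\beta/(\pi r^2)$ on $[-r,r]$ and
$\min(T,r^2/\beta)\le\theta r$.

Define the nondecreasing function
\[
 l(r):=1\;\text{ for $r\le\mL^2$}\,,\qquad
 l(r):=\log\min(r,T)\;\text{ for $r>\mL^2$}\,.
\]
For $r\ge\alpha$, Lemma \ref{4.mean} and \eqref{A.Y} give
$\int_J1/w\le CY(r)$ for all the intervals $J\subset[-2r,2r]$ of length at
most $\kappa\,l(r)$. Since $|w'|\le2\sqrt Mw$, they also give $1/w\le CY(r)$
on $[-2r,2r]$.

Let $\sigma:=1+1/\mL$ and $\Sigma:=\{z\ne0\,|\;|\arg z|\le\pi/(2\sigma)\}$.
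For $z\in\Sigma$ we have $\operatorname{Re}z\ge|z|/(\mL+1)$, and hence
\[
 \int|P_z|\le C\log\mL\,,\qquad
 \Big|\frac{\partial_tP_z}{P_z}\Big|\le\frac{C\mL}{|z|}\,,\qquad
 |P_z(t)|\le\frac{C|z|}{t^2}\;\text{ for $|t|\ge2|z|$}\,.
\]
Put $r:=\max(|z|,\alpha)$ and split $K(z)=\sum_{j\ge0}K_j$, where $K_0$ is
given by the restriction of $P_z$ to $|t|\le2r$, and $K_j$, for $j\ge1$, by
its restriction to $2^jr<|t|\le2^{j+1}r$. Then, for $j\ge1$,
\begin{equation}\label{A.pieces}
 \n{K_0}_{\rm tr}\le\frac{C\,Y(r)\log\mL}{l(|z|)}\,,\qquad
 \n{K_j}_{\rm tr}\le\frac{C\,Y(2^jr)}{2^j\,l(2^jr)}\,,\qquad
 \n{K_j}_{\rm op}\le\frac{C\theta}{2^j}\,.
\end{equation}
The first two bounds are instances of \eqref{4.trace}. In the first one we use
the pointwise bound for $1/w$ if $|z|\le\mL^2$; otherwise we use its
integrals, since $|P_z|$ then varies by a bounded factor on intervals of
length $l(|z|)$. The third bound follows from \eqref{A.Y}.

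We sum \eqref{A.pieces}, first with $Y\le T$, and then at $z=\alpha$ with
$\sum_{2^j\alpha\le T}1/l(2^j\alpha)\le C\log\mL$. This gives
\begin{equation}\label{A.first}
 \log|D(z)|\le\n{K(z)}_{\rm tr}\le\frac{C\,T\log\mL}{l(|z|)}\,,\qquad
 \tr K(\alpha)\le CB\alpha\,.
\end{equation}
We also need the estimate
\begin{equation}\label{A.second}
 \log|D(z)|\le\frac{C\,\theta\,\max(|z|,\alpha)\,\log(\theta\mL)}{l(|z|)}
 \qquad\text{for $z\in\Sigma$}\,.
\end{equation}
To prove it, let $K':=\sum_{2^j\le\theta}K_j$ and $K'':=K(z)-K'$. By
\eqref{A.pieces} and the bound
$\n{K_j}^2_{\rm HS}\le\n{K_j}_{\rm op}\n{K_j}_{\rm tr}$ for the
Hilbert--Schmidt norm, the right-hand side of \eqref{A.second} dominates
$\n{K'}_{\rm tr}+\n{K''}^2_{\rm HS}$. By Schur's triangularization, the
nonzero eigenvalues of $K(z)$ are $\nu_k=\langle K(z)e_k,e_k\rangle$ for an
orthonormal sequence $(e_k)$. They have nonnegative real part, since
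$\operatorname{Re}P_z>0$. So
\[
 |1-\nu_k|\le(1+|\nu_k|^2)^{1/2}\le
 1+|\langle K'e_k,e_k\rangle|+|\langle K''e_k,e_k\rangle|^2\,,
\]
and \eqref{A.second} follows by taking the product over $k$.

\smallskip
{\sc Step 3}. We prove that $|D(\alpha)|\ge e^{-CB\alpha}$.

Write $\mu=\mu(\alpha)$. Let $1=x_0>x_1\ge x_2\ge\cdots$ be the eigenvalues of
$\wit K:=K(\alpha)/\mu$, and $\Pi:=\prod_{k\ge1}(1-x_k)$. Let $d_+(s)$ and
$d_-(s)$ be the determinants of the compressions of $1-\wit K$ to
$H_0^1(s,\infty)$ and $H^1_0(-\infty,s)$; they belong to $[0,1]$. For $s=0$,
the orthogonal sum of these two spaces has codimension one. The interlacing of
eigenvalues gives $\Pi\ge d_+(0)\,d_-(0)$.

Let $s_1:=16\,\theta\alpha$. For $t\ge s_1$ we have
$P_\alpha\le P_{16\alpha}/8$, and also $P_\alpha\le1/(4T)$ in the case
$16\alpha>\beta$. By \eqref{A.alpha}, the compression of $\wit K$ to
$H_0^1(s_1,\infty)$ has norm at most $1/2$, whether or not $16\alpha\le\beta$.
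So $d_+(s_1)\ge e^{-CB\alpha}$, by \eqref{4.half} and \eqref{A.first}.

To go from $s_1$ to $0$ we use the formula of Jost and Pais, whose proof in
our setting is short. The reproducing kernel of $H^1_0(s,\infty)$ is
$u_+(t)\,u_+(t')\int_s^{\min(t,t')}u_+^{-2}$. For $s=t_0<t_1<\dots<t_k$, its
determinant at the points $t_1,\dots,t_k$ equals
$\prod_iu_+^2(t_i)\int_{t_{i-1}}^{t_i}u_+^{-2}$. Fredholm's series therefore
shows that
\[
 d_+(s)=1-\frac1\mu\int_s^\infty P_\alpha(t)\,u_+^2(t)
 \Big(\int_s^tu_+^{-2}\Big)\,d_+(t)\,\rmd t\,.
\]
Hence $(u_+^2d_+')'=-u_+^2P_\alpha d_+/\mu$, which means that $u_+d_+$ solves
$u''=(p-P_\alpha/\mu)\,u$. This solution is square integrable near $+\infty$,
so it is a multiple of the positive eigenvector $\psi$. Consequently
$|(\log d_+)'|=|\psi'/\psi-\wit r\,|\le2\sqrt M$, and
$d_+(0)\ge e^{-CB\alpha}$. The same argument applies to $d_-$. Thus
$\Pi\ge e^{-C_1B\alpha}$, with $C_1$ independent of $A$.

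We now fix $A\ge C_1$. Then $|\mu-1|\le\Pi\le1-x_k$ for $k\ge1$, so that
$1-\mu x_k\ge(1-x_k)^2$. We conclude that
\[
 |D(\alpha)|\ge|\mu-1|\,\Pi^2\ge e^{-3AB\alpha}\,.
\]

\smallskip
{\sc Step 4}. We count the critical values. Let $n(\beta)$ be their number in
$[\beta,2\beta]$, with multiplicity.

The map $z\mapsto z^\sigma$ takes $\Sigma$ to a half-plane, and $D$ is bounded
on $\Sigma$ by \eqref{A.first}. Suppose that $\log|D(z)|\le\Phi(|z|)$ on
$\Sigma$, with $\Phi\ge0$, and let $x\in\{\alpha,2T\}$. Jensen's inequality in
the half-plane, at the point $x^\sigma$, yields
\begin{equation}\label{A.jensen}
 \kappa\,n(\beta)\min\Big(\frac x\beta,\frac\beta x\Big)\le
 C\int_0^\infty\Phi(r)\min\Big(\frac xr,\frac rx\Big)\frac{\rmd r}r
 -\log|D(x)|\,.
\end{equation}
Here we have used that a zero $z\in[\beta,2\beta]$ contributes at least
$\min(x/z,z/x)^\sigma$, and that the exponent $\sigma$ costs only a constant
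factor, because $T^{1/\mL}=e$.

For $x=2T$ we take $\Phi$ from \eqref{A.first}, note that $l(r)\ge\mL/2$ for
$r\ge\sqrt T$, and bound $D(2T)$ from below by \eqref{4.half}. The right-hand
side of \eqref{A.jensen} is then at most $CT\mL^{-1}\log\mL$.

For $x=\alpha$ we take $\Phi$ from \eqref{A.second} if $r\le T$ and from
\eqref{A.first} if $r>T$. Since
$\int_\alpha^T\rmd r/(r\,l(r))\le C\log\mL$, {\sc Step 3} shows that the
right-hand side is at most $C\theta\alpha\log(\theta\mL)\log\mL$.

As $\beta=T/\theta^2$, these two estimates give
\[
 n(\beta)\le C\,T\log\mL\;
 \min\Big(\frac{\theta^2}\mL,\,\frac{\log(\theta\mL)}\theta\Big)\,.
\]
We cover the critical values in $[z_0,T]$ by intervals $[\beta_i,2\beta_i]$,
with $\beta_i$ critical and $\beta_{i+1}>2\beta_i$. The corresponding numbers
$\theta_i$ decrease at least geometrically. Using the first bound for
$\theta_i\le\mL^{1/3}$ and the second one otherwise, and adding the two values
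allowed by {\sc Step 1}, we obtain
\[
 \mN(M,\gamma,\infty)\le2+C\,T\,\mL^{-1/3}(\log\mL)^2\le C\,T\,\mL^{-1/4}\,.
\]
The proof is complete.\qed

\begin{thebibliography}{99}
\bibitem{alas} H.~Alkhayuon, P.~Ashwin,
Weak tracking in nonautonomous chaotic systems,
{\em Phys. Rev. E\/} {\bf 102} (2020), 052210.
\bibitem{aspw} P.~Ashwin, C.~Perryman, S.~Wieczorek,
Parameter shifts for nonautonomous systems in low dimension: bifurcation- and
rate-induced tipping, {\em Nonlinearity\/} {\bf 30} (2017), 2185--2210.
\bibitem{awvc} P.~Ashwin, S.~Wieczorek, R.~Vitolo, P.~Cox,
Tipping points in open systems: bifurcation, noise-induced and rate-dependent
examples in the climate system,
{\em Phil. Trans. R. Soc. A\/} {\bf 370} (2012), 1166--1184.
\bibitem{belu} C.~Beekmann, K.~Lux-Gottschalk,
Optimal control of nonautonomous saddle node bifurcations,
arXiv:2607.10217 (2026).
\bibitem{blp} A.~Bensoussan, J.-L.~Lions, G.~Papanicolaou,
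{\em Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.
\bibitem{copp} W.A.~Coppel,
{\em Disconjugacy}, Lecture Notes in Math. {\bf 220}, Springer, 1971.
\bibitem{deift} P.A.~Deift,
Applications of a commutation formula,
{\em Duke Math. J.} {\bf 45} (1978), 267--310.
\bibitem{dhk} M.~Demuth, M.~Hansmann, G.~Katriel,
On the discrete spectrum of non-selfadjoint operators,
{\em J. Funct. Anal.} {\bf 257} (2009), 2742--2759.
\bibitem{dlo} J.~Due\~nas, I.P.~Longo, R.~Obaya,
Rate-induced tracking for concave or d-concave transitions in a time-dependent
environment with application in ecology, {\em Chaos\/} {\bf 33} (2023).
\bibitem{jopa} R.~Jost, A.~Pais,
On the scattering of a particle by a static potential,
{\em Phys. Rev.} {\bf 82} (1951), 840--851.
\bibitem{kato} T.~Kato,
{\em Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{lno} I.P.~Longo, C.~N\'u\~nez, R.~Obaya,
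Critical transitions in piecewise uniformly continuous concave quadratic
ordinary differential equations,
{\em J. Dynam. Differential Equations\/} {\bf 36} (2024); arXiv:2110.10145.
\bibitem{lno2} I.P.~Longo, C.~N\'u\~nez, R.~Obaya,
Critical transitions for scalar nonautonomous systems with concave
nonlinearities: some rigorous estimates,
{\em Nonlinearity\/} {\bf 37} (2024); arXiv:2304.06417.
\bibitem{lnor} I.P.~Longo, C.~N\'u\~nez, R.~Obaya, M.~Rasmussen,
Rate-induced tipping and saddle-node bifurcation for quadratic differential
equations with nonautonomous asymptotic dynamics,
{\em SIAM J. Appl. Dyn. Syst.} {\bf 20} (2021), 500--540. Results are numbered
as in arXiv:2110.02608.
\bibitem{simon83} B.~Simon,
Semiclassical analysis of low lying eigenvalues I. Non-degenerate minima:
asymptotic expansions,
{\em Ann. Inst. H. Poincar\'e Sect. A\/} {\bf 38} (1983), 295--308.
\bibitem{simon} B.~Simon,
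{\em Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.
\bibitem{wza} J.Q.~Wang, Y.~Zheng, E.G.~Altmann,
Fractals in rate-induced tipping, arXiv:2601.16373 (2026).
\end{thebibliography}
\end{document}
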